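\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\Case}[1]{\par\medskip{\it Case #1.}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}

\title{Noether's Problem for Solvable Transitive Subgroups of $S_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\footnotetext{\textit{$2020$ Mathematics Subject Classification}. 13A50, 14E08, 12F12, 20B35.}
\footnotetext{\textit{Keywords and phrases}. Noether's problem, retract rationality, generic polynomial, Bogomolov multiplier.}

\begin{abstract}
\noindent We ask for which $n$ the field $\C(x_1,\ldots,x_n)^G$ is retract
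rational for every solvable transitive subgroup $G$ of $S_n$.
Theorem. Suppose that $n$ is not a product of exactly three primes. Then this
happens if and only if $n$ is a product of at most two primes or
$\gcd\{n,\varphi(n)\}=1$. Consequently Noether's problem over $\C$ has a
negative answer for a solvable transitive group in almost every degree, and the
number of degrees $n\le x$ in which all these fields are retract rational is
asymptotic to $e^{-\gamma}x/\log\log\log x$. The first degree in which retract
rationality fails is $16$.
\end{abstract}

\section{Introduction}

Let $k$ be an infinite field and $L$ a finitely generated extension of $k$. One
says that $L$ is $k$-rational if it is purely transcendental over $k$, and
stably $k$-rational if it becomes so after finitely many variables are adjoined.
Following Saltman \cite{Sa2}, $L$ is retract $k$-rational if it is the quotient
field of an affine $k$-domain whose identity map factors through a ring
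$k[t_1,\ldots,t_m][1/f]$. Each of these properties implies the next.

A subgroup $G$ of $S_n$ permutes the variables of $k(x_1,\ldots,x_n)$, and
Noether's problem concerns the rationality of the fixed field. Its purpose was to
parametrize the equations with Galois group $G$. Retract rationality is exactly
what this requires: $k(x_1,\ldots,x_n)^G$ is retract $k$-rational if and only if
$G$ has a generic polynomial over $k$ \cite{Sa1,Sa2,JLY}.

For transitive groups the problem has mostly been studied one degree at a time.
Our starting point is the following result.

\begin{theorem}[Kang and Wang \cite{KW}]\label{t1.1}
The field $k(x_1,\ldots,x_n)^G$ is $k$-rational for every $G\subset S_n$ when
$n\le 5$, and for every solvable transitive $G\subset S_n$ when $n=7$ or $11$.
\end{theorem}

Degree $6$ is treated in \cite{KWZ}, degree $8$ in \cite{WZ}, and some modular
cases of degree $14$ in \cite{FKWZ}. The alternating groups, which these papers
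had to leave aside, were settled recently.

\begin{theorem}[Scavia, Tschinkel and Zhang \cite{STZ}]\label{t1.2}
The field $k(x_1,\ldots,x_n)^{A_n}$ is $k$-rational for all $n$.
\end{theorem}

In the other direction, Saltman \cite{Sa3} and Bogomolov \cite{Bo} found
$p$-groups whose fixed fields over $\C$ are not retract rational. Their
obstruction is the unramified Brauer group $B_0(G)$, which we recall in
Section~2. For odd $p$ the smallest such groups have order $p^5$ \cite{HKK}. So
Theorem~\ref{t1.1} cannot persist in all degrees, even in the weak form of
retract rationality over $\C$. We will determine the degrees in which it does,
apart from products of three primes.

Let $\Omega(n)$ be the number of prime factors of $n$, counted with
multiplicity, and let $\varphi$ be Euler's function.

\begin{theorem}\label{t1.3}
Let $n$ be a positive integer with $\Omega(n)\ne3$. The following are
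equivalent.

{\rm (i)} $\C(x_1,\ldots,x_n)^G$ is retract $\C$-rational for every solvable
transitive subgroup $G$ of $S_n$.

{\rm (ii)} $B_0(G)=0$ for every solvable transitive subgroup $G$ of $S_n$.

{\rm (iii)} $\Omega(n)\le2$ or $\gcd\{n,\varphi(n)\}=1$.

\noindent The implications {\rm (iii)} $\Rightarrow$ {\rm (i)} $\Rightarrow$
{\rm (ii)} hold when $\Omega(n)=3$ as well.
\end{theorem}

\begin{theorem}\label{t1.4}
Every solvable transitive group of degree at most $15$ has a generic polynomial
over $\C$. There is a solvable transitive subgroup $G$ of $S_{16}$ for which
$\C(x_1,\ldots,x_{16})^G$ is not retract $\C$-rational.
\end{theorem}

\begin{theorem}\label{t1.5}
The number of integers $n\le x$ which satisfy condition {\rm (i)} is asymptotic
to $e^{-\gamma}x/\log\log\log x$, where $\gamma$ is Euler's constant. In
particular, for all $n$ outside a set of density zero, $S_n$ has a solvable
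transitive subgroup whose fixed field over $\C$ is not stably rational.
\end{theorem}

The counterexamples are explicit, and they remain counterexamples over every
field of characteristic zero. They occur in squarefree degrees too, for instance
in degrees $30$, $210$ and $1155$.

We should say what is not proved. For products of three primes our answer is
incomplete; see the remark at the end of the paper. Also, the positive results
give retract rationality only. They are therefore weaker than the known results
in the small degrees listed above, and they do not decide the stable rationality
of the fixed fields of the Frobenius groups of large prime degree.

The counterexamples are constructed in Section~3, the main one being
Theorem~\ref{t3.4}. Section~4 shows that (iii) implies (i); the main step is the
semisimplicity statement in Theorem~\ref{t4.3}. Degrees $8$ and $12$ are treated
in Section~5, which ends with the proofs of the three theorems above.

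\bigskip
Standing terminology. All groups called $G$, $H$, etc.\ are finite. $C_n$ is the
cyclic group of order $n$, $D_4$ is the dihedral group of order $8$, and
$AGL_1(p)=\F_p\rtimes\F_p^\times$. If $H\subset S_m$, then
$A\wr H=A^m\rtimes H$. For a finite abelian group $M$ we write
$\widehat M=\Hom(M,\C^\times)$. We call $G$ an \emph{R-group} if $\C(V)^G$ is
retract $\C$-rational for a faithful complex representation $V$ of $G$.

\section{Preliminaries}

This section collects the known results that we need, in the form in which they
will be used.

The no-name lemma \cite[Theorem 1]{HK} says the following. If $G$ acts
faithfully on a field $L$ and semi-linearly on $\bigoplus_i Lx_i$, then
$L(x_1,\ldots,x_m)^G$ is $L^G$-rational. Retract rationality is unaffected by
adjoining variables \cite{Sa2}, so the notion of an R-group does not depend on
$V$.

\begin{theorem}\label{t2.1}
{\rm (1) (\cite[Theorem 3.1]{Sa1}, \cite[Theorem 3.5]{Ka})} If $N\rtimes H$ is
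an R-group, so is $H$.

{\rm (2) (\cite[Theorem 4.2]{Ka})} If $K$ is retract $\C$-rational and $L$ is
retract $K$-rational, then $L$ is retract $\C$-rational.
\end{theorem}

An $H$-lattice $X$ is \emph{quasi-invertible} if there is an exact sequence
$0\to X\to P\to P'\to0$, where $P$ is a permutation lattice and $P'$ is a direct
summand of a permutation lattice. Projective lattices have this property, and it
is preserved by inflation and by induction.

\begin{theorem}\label{t2.2}
{\rm (1) (\cite[Theorem 3.14]{Sa2})} If $H$ acts faithfully on an infinite field
$L$ and $X$ is quasi-invertible, then $L(X)^H$ is retract $L^H$-rational. Here
$L(X)$ is the quotient field of the group algebra $L[X]$.

{\rm (2) (\cite{EM,CTS})} An $H$-lattice is quasi-invertible if it is so over
every Sylow subgroup of $H$. Over a cyclic group every lattice is
quasi-invertible.
\end{theorem}

The next two theorems are variants of results of Saltman \cite{Sa1,Sa2} and Kang
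\cite[Section 6]{Ka}. We include their short proofs.

\begin{theorem}\label{t2.3}
Let $H$ be an R-group, $H_1$ a subgroup of $H$, and $B$ an $H_1$-module of
$p$-power order. Assume that the image of $H_1$ in $\operatorname{Aut}(B)$ has
cyclic (possibly trivial) Sylow $p$-subgroups. Then $(\Ind_{H_1}^HB)\rtimes H$
is an R-group.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the image of $H_1$. Choose an exact sequence
$0\to X_1\to P_1\to\widehat B\to0$ with $P_1$ a free $\Z[\Gamma]$-lattice. Over
a Sylow $\ell$-subgroup with $\ell\ne p$, the module $\widehat B$ is
cohomologically trivial, so $X_1$ is projective. By Theorem~\ref{t2.2}(2), $X_1$
is quasi-invertible.

Put $M=\Ind_{H_1}^HB$. Inflation and induction give an exact sequence
$0\to X\to P\to\widehat M\to0$ with $P$ a permutation lattice and $X$
quasi-invertible. Take one variable for each element of a permutation basis of
$P$. Let $H$ permute the variables, and let $M$ scale each of them by the
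corresponding character. Let $L=\C(W)$, where $W$ is a faithful representation
of $H$. Then $L(P)$ is the function field of a faithful representation of
$M\rtimes H$, and its fixed field is $L(X)^H$. Apply Theorems~\ref{t2.2}(1)
and~\ref{t2.1}(2).
\end{proof}

\begin{theorem}\label{t2.4}
Suppose that $G$ has an abelian normal subgroup $M$ such that all Sylow
subgroups of $H=G/M$ are cyclic. Then $G$ is an R-group.
\end{theorem}

\begin{proof}
The group $H$ is a semi-direct product of two cyclic groups. It is an R-group by
repeated use of Theorem~\ref{t2.3}. Let $L=\C(W)$ with $W$ a faithful
representation of $H$.

Inducing a faithful representation of $M$ gives a faithful monomial
representation $V$ of $G$ in which $M$ is diagonal. The $M$-invariant Laurent
monomials with coefficients in $\C^\times$ generate $\C(V)^M$. They form an
extension of an $H$-lattice $X$ by $\C^\times$. We claim that the class of this
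extension vanishes in $H^1(H,\Hom(X,L^\times))$.

It suffices to restrict to a Sylow subgroup $S$. Choose $t\in L^\times$ on which
$S$ acts by a faithful character, and put $Y=\C^\times\cdot t^{\Z}$. The
cohomology sequence of $1\to\C^\times\to Y\to\Z\to0$ shows that $Y$ is
cohomologically trivial over $S$. Hence so is $\Hom(X,Y)$, and the claim
follows.

After multiplying the monomials by suitable elements of $L^\times$, we thus get
$\C(V\oplus W)^G=L(X)^H$. Apply Theorems~\ref{t2.2} and~\ref{t2.1}(2).
\end{proof}

\begin{theorem}[{\cite[Theorem 5.1]{Pr}, \cite{HKY}}]\label{t2.5}
Let $G$ act on $\C(z_1,z_2,z_3)$ by $\C$-automorphisms which send each $z_i$ to
a scalar multiple of a Laurent monomial. Then the fixed field is $\C$-rational.
\end{theorem}

Passing to the ratios of the variables and using \cite[Theorem 3.1]{AHK}, we see
that every finite group of monomial matrices in $GL_4(\C)$ is an R-group.

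\begin{theorem}[\cite{Sa3,Bo}]\label{t2.6}
Let $B_0(G)$ be the group of classes in $H^2(G,\Q/\Z)$ which vanish on all
abelian subgroups of $G$. If $B_0(G)\ne0$, then $k(V)^G$ is not retract
$k$-rational for any field $k$ of characteristic zero and any faithful
representation $V$ of $G$ over $k$.
\end{theorem}

Note that inflation embeds $B_0(H)$ in $B_0(N\rtimes H)$.

Finally we record two standard facts. Let $U$ be a finite-dimensional
$\F_p[H]$-module, and let $N$ be a normal subgroup of $H$ of order prime to $p$.

\smallskip
(A) If $U^N=0$, then $H^2(H,U)=0$, so every extension of $H$ by $U$ splits.

\smallskip
(B) If $U$ is multiplicity-free over $N$, then it is semisimple over $H$.
Indeed, an $H$-submodule has a unique $N$-stable complement, and this complement
is $H$-stable.

\section{Transitive groups with non-rational fixed fields}

Let $\mathcal B$ be the set of integers $n$ such that $S_n$ has a solvable
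transitive subgroup $G$ with $B_0(G)\ne0$. If $n\in\mathcal B$, then
$nm\in\mathcal B$ for every $m\ge1$, as we see from the product action of
$G\times C_m$.

\begin{defn}\label{d3.1}
For a prime $r$, let $E_r$ be the group $\F_r^3$ with multiplication
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').
\]
Thus $E_2\simeq D_4$. The commutator of two elements is the central element
given by $(x,y)\wedge(x',y')=xy'-x'y$.

We call an integer $d$ \emph{admissible for $r$} in the three situations below.
In each of them we specify a solvable transitive group $D=N\rtimes E_r$ of
degree $d$.

(1) $r=2$ and $d=4$. Take $N=1$ and $D=D_4$.

(2) $r=2$ and $d=a^2$ with $a$ an odd prime. Let $D_4$ act on $N=\F_a^2$ by
signed permutation matrices, and let $D$ act on $\F_a^2$ by affine maps.

(3) $d=ar$ with $a$ a prime and $r\mid a-1$. Choose $\zeta\in\F_a^\times$ of
order $r$. Let $N=\F_a^r$ be the faithful monomial representation of $E_r$
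induced from the character $(0,y,z)\mapsto\zeta^z$. Then $D$ is a transitive
subgroup of $AGL_1(a)\wr C_r$.
\end{defn}

The following is an equivariant form of the criterion used by Saltman \cite{Sa3}
and Bogomolov \cite{Bo} for groups of nilpotency class two.

\begin{theorem}\label{t3.2}
Let $C$ be an abelian group of order prime to $r$, acting on $(\F_r^2)^C$ by
translation of the indices. Let $V$ be a $C$-stable subspace which projects onto
each factor $\F_r^2$. For $i\in C$ and $v,v'\in V$, put
$\omega_i(v,v')=v_i\wedge v'_i$. Suppose that $\tau$ is a $C$-invariant
alternating form on $V$ such that

{\rm (a)} $\tau$ is not a scalar multiple of $\sum_i\omega_i$, and

{\rm (b)} $\tau(v,v')=0$ whenever $\omega_i(v,v')=0$ for all $i$.

\noindent Then $d\,|C|\in\mathcal B$ for every $d$ which is admissible for $r$.
\end{theorem}

\begin{proof}
Let $K$ be the preimage of $V$ in $E_r^C$, and write $g\mapsto\bar g$ for the
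map $K\to V$. Its kernel is $Z=\F_r^C$. Put $\Gamma=K\rtimes C\subset E_r\wr C$.
We first show that $B_0(\Gamma)\ne0$.

Choose a bilinear form $\beta$ on $V$ with
$\beta(v,v')-\beta(v',v)=\tau(v,v')$. By averaging, we may assume that $\beta$
is $C$-invariant. Then
\[
\bigl((g,s),(g',s')\bigr)\longmapsto\beta(\bar g,s\bar g')
\]
is a $2$-cocycle on $\Gamma$ with values in $\F_r\subset\Q/\Z$. Let
$\alpha\in H^2(\Gamma,\Q/\Z)$ be its class.

On an abelian subgroup $A$, the class $\alpha$ is determined by the
anti-symmetrization of the cocycle. This is a bi-additive form killed by $r$, so
it depends only on the Sylow $r$-subgroup of $A$, which lies in $K$. If
$g,g'\in K$ commute, then all $\omega_i(\bar g,\bar g')$ vanish, and so
$\tau(\bar g,\bar g')=0$ by (b). Hence $\alpha\in B_0(\Gamma)$.

Suppose that $\alpha=0$. Then $\beta(\bar g,\bar g')=f(g)+f(g')-f(gg')$ for some
function $f:K\to\Q/\Z$. In particular $f(zg)=f(z)+f(g)$ for $z\in Z$. Now
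$gg'=zg'g$ with $z=(\omega_i(\bar g,\bar g'))_i$, which gives
$\tau(\bar g,\bar g')=-f(z)$. Thus $\tau$ is a linear combination of the
$\omega_i$. Averaging over $C$ contradicts (a). So $B_0(\Gamma)\ne0$.

Let $D=N\rtimes E_r$ be as in Definition~\ref{d3.1}, and put
$G=N^C\rtimes\Gamma\subset D\wr C$. Since $K$ projects onto each factor $E_r$,
the solvable group $G$ is transitive of degree $d\,|C|$. Finally $B_0(\Gamma)$
embeds in $B_0(G)$.
\end{proof}

Here is a first application.

\begin{theorem}\label{t3.3}
If $d$ is admissible for $2$, then $5d\in\mathcal B$.
\end{theorem}

\begin{proof}
Let $\xi\in\F_{16}^\times$ have order $5$. Embed $V=\F_{16}$ in
$\F_4^5=(\F_2^2)^5$ by $v_i=\operatorname{Tr}_{\F_{16}/\F_4}(\xi^iv)$. The
kernels of the five coordinates are the five $\F_4$-lines of $V$. A plane over
$\F_2$ has three non-zero vectors, so some coordinate is injective on it.
Therefore the $\omega_i$ vanish simultaneously only on dependent pairs, and
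every alternating form satisfies (b). The eigenvalues of $\xi$ on $V$ are the
four primitive fifth roots of unity, so the invariant alternating forms make up
a space of dimension $2$. Hence one of them satisfies (a).
\end{proof}

This example relies on a small representation of $C$. The next construction
needs no such coincidence, and this is what allows us to reach almost all
degrees.

\begin{theorem}\label{t3.4}
Let $r$ be a prime, and let $b,c$ be odd primes different from $r$. If $b=c$,
assume that $b\nmid r^2-1$. Then $dbc\in\mathcal B$ for every $d$ which is
admissible for $r$.
\end{theorem}

\begin{proof}
Let $W_b$ be the space of vectors $u=(u_i)_{i\in\Z/b\Z}$ over $\F_r$ with
$\sum_iu_i=0$, and define $W_c$ similarly. Put $C=\Z/b\Z\times\Z/c\Z$ and
$V=W_b\oplus W_c$. Map $V$ to $(\F_r^2)^C$ by
\[
(u,w)_{ij}=(u_i+w_j,\ u_{i+1}+w_{j+1}).
\]
Summing over $j$ or over $i$ shows that this equivariant map is injective. Since
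$b\ge3$, its image projects onto each factor. For $v=(u,w)$ and $v'=(u',w')$,
write
\[
p_i=(u_i,u'_i),\qquad q_j=(w_j,w'_j).
\]
These are vectors in $\F_r^2$ with $\sum_ip_i=\sum_jq_j=0$, and
\begin{equation}\label{e3.1}
\omega_{ij}(v,v')=p_i\wedge p_{i+1}+q_j\wedge q_{j+1}
+\bigl(p_i\wedge q_{j+1}-p_{i+1}\wedge q_j\bigr).
\end{equation}
Define $C$-invariant alternating forms by
\[
\tau(v,v')=\sum_ip_i\wedge p_{i+1},\qquad
\tau'(v,v')=\sum_jq_j\wedge q_{j+1}.
\]
We will verify conditions (a) and (b) of Theorem~\ref{t3.2} for $\tau$.

\medskip
{\it Condition} (a). Let $S$ be the shift on $W_b$. Then
$\tau(v,v')=u\cdot(S-S^{-1})u'$. The dot product is non-degenerate on $W_b$
because $r\nmid b$. As $b$ is odd, a vector fixed by $S^2$ is constant, so
$S-S^{-1}$ is invertible on $W_b$. Thus $\tau$ is non-zero on $W_b$, and it is
zero on $W_c$. Likewise $\tau'$ is non-zero on $W_c$. By \eqref{e3.1},
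$\sum_{i,j}\omega_{ij}=c\tau+b\tau'$, which is non-zero on $W_c$. So $\tau$ is
not a multiple of it.

\medskip
{\it Condition} (b). Suppose that $\omega_{ij}(v,v')=0$ for all $i,j$. Summing
\eqref{e3.1} over $j$, we find that $p_i\wedge p_{i+1}$ has a value $\delta$
independent of $i$. Summing over $i$ then gives $q_j\wedge q_{j+1}=-\delta$ for
all $j$. What remains of \eqref{e3.1} is
\begin{equation}\label{e3.2}
p_{i+1}\wedge q_j=p_i\wedge q_{j+1}\qquad\text{for all }i,j.
\end{equation}

Assume that $\delta\ne0$. Then both $p_0,p_1$ and $q_0,q_1$ are bases of
$\F_r^2$. Define a linear map $A$ of $\F_r^2$ by requiring
$Ap\wedge q_j=p\wedge q_{j+1}$ for $j=0,1$. By \eqref{e3.2}, $p_{i+1}=Ap_i$ for
all $i$. Hence $A^b=1$. Also $\det A=1$, because
$p_1\wedge p_2=p_0\wedge p_1$. Now \eqref{e3.2} reads
$p_i\wedge A^{-1}q_j=p_i\wedge q_{j+1}$. It follows that $q_{j+1}=A^{-1}q_j$ for
all $j$, and so $A^c=1$.

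If $b\ne c$, this gives $A=1$. If $b=c$, then $b$ does not divide
$|SL_2(\F_r)|=r(r^2-1)$, and again $A=1$. But then $\delta=p_0\wedge p_0=0$, a
contradiction. Therefore $\tau(v,v')=b\delta=0$.
\end{proof}

Degrees with a large power of $2$ or $3$ need separate examples. The first uses
the fact that the abelian subgroups of the quaternion group are cyclic. This
idea comes from the work of Saltman \cite{Sa4} and Barge \cite{Ba} on
multiplicative invariants.

\begin{theorem}\label{t3.5}
The set $\mathcal B$ contains $36$, and it contains $8a$ for every prime $a$.
\end{theorem}

\begin{proof}
Let $Q$ be the quaternion group of order $8$, and let $M$ be the augmentation
ideal of $\F_2[Q]$. Then $G=M\rtimes Q\subset C_2\wr Q$ is transitive of degree
$16$.

Let $S$ be a subgroup of $Q$. By the Hochschild--Serre spectral sequence of a
split extension, the classes in $H^2(M\rtimes S,\Q/\Z)$ which vanish on both $M$
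and $S$ form a group isomorphic to $H^1(S,\widehat M)$. The exact sequence
$0\to\F_2\to\F_2[Q]\to\widehat M\to0$ gives
$H^1(S,\widehat M)\simeq H^2(S,\F_2)$. Both isomorphisms commute with
restriction.

Take a non-zero homomorphism $\chi:Q\to\F_2$. Let $\eta\in H^2(Q,\F_2)$ be the
obstruction to lifting $\chi$ to $\Z/4\Z$. Then $\eta\ne0$, since $Q/[Q,Q]$ has
exponent $2$. On the other hand, $\eta$ vanishes on each cyclic subgroup $S$ of
order $4$. The corresponding non-zero class in $H^2(G,\Q/\Z)$ therefore vanishes
on $M\rtimes S$. Every abelian subgroup of $G$ lies in one of these three groups
$M\rtimes S$. Hence $B_0(G)\ne0$ and $16\in\mathcal B$.

For an odd prime $a$, the group $C_a^8\rtimes G\subset(C_a\rtimes C_2)\wr Q$ is
transitive of degree $8a$. Finally, $G$ lies in a Sylow $2$-subgroup
$D_4\wr D_4$ of $S_{16}$ and permutes its four blocks transitively. So
$(\F_3^2)^4\rtimes G\subset(\F_3^2\rtimes D_4)\wr D_4$ is transitive of degree
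$36$. Both groups are solvable, and $B_0(G)$ embeds in the $B_0$ of each.
\end{proof}

\begin{theorem}\label{t3.6}
If $p$ is an odd prime, then $p^3\in\mathcal B$.
\end{theorem}

\begin{proof}
By \cite{HKK}, every group $G$ of order $p^5$ in the isoclinism family
$\Phi_{10}$ has $B_0(G)\ne0$. These groups have maximal class, so the center $Z$
has order $p$. It suffices to find, in one of them, a subgroup of order $p^2$
which does not contain $Z$; the action on its cosets is then faithful.

For $p\ge5$ take $G=\Phi_{10}(1^5)$. Its commutator subgroup is elementary
abelian of order $p^3$, and we take a complement to $Z$ in it.

For $p=3$ we use the power structure of groups of maximal class
\cite[III.14.16]{Hu}. The third term $\gamma_3(G)$ of the lower central series
has order $9$ and exponent $3$, and it is generated by cubes. Choose $g$ with
$g^3\in\gamma_3(G)\setminus Z$, and take $\langle g\rangle$.
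\end{proof}

\begin{theorem}\label{t3.7}
If $\Omega(n)\ge4$ and $\gcd\{n,\varphi(n)\}>1$, then $n\in\mathcal B$.
\end{theorem}

\begin{proof}
The integer $n$ is divisible by the square of a prime, or by a product $ar$ of
primes with $r\mid a-1$. Since $\mathcal B$ is closed under multiples, we may
assume that $\Omega(n)=4$. By Theorems~\ref{t3.5} and~\ref{t3.6}, we may also
assume that $8\nmid n$, $27\nmid n$ and $n\ne36$. Below, $a,b,c$ denote odd
primes.

\Case{1} $n=4bc$. Then $b,c$ are not both $3$. Apply Theorem~\ref{t3.4} with
$r=2$ and $d=4$.

\Case{2} $n=2abc$. Since $27\nmid n$, we can name the primes so that $c\ne3$.
Apply Theorem~\ref{t3.4} with $r=2$ and $d=2a$.

\Case{3} $n=a^2bc$. If $b=c=3$, then $a\ne3$, and we interchange the two
squares. So we may assume that $b,c$ are not both $3$. Apply Theorem~\ref{t3.4}
with $r=2$ and $d=a^2$.

\Case{4} $n$ is odd and squarefree. Then $n=arbc$ with four distinct primes and
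$r\mid a-1$. Apply Theorem~\ref{t3.4} with $d=ar$.
\end{proof}

\section{Degrees $n$ with $\Omega(n)\le2$ or $\gcd\{n,\varphi(n)\}=1$}

Let $G$ be a solvable transitive group of degree $n>1$. By a minimal block we
mean a block of imprimitivity which is minimal among those with more than one
point; it may be the whole set. Its stabilizer acts on it as a primitive
solvable group, so its size is a prime power.

\begin{defn}\label{d4.1}
Suppose that $G$ has a block of prime size $a$, and write $n=am$. Let
$H\subset S_m$ be the group induced on the blocks. Then
\[
G\subset AGL_1(a)\wr H=U\rtimes(\F_a^\times\wr H),\qquad U=\F_a^m.
\]
Put $M=G\cap U$ and $\bar G=G/M\subset\F_a^\times\wr H$. Let $\Delta$ be the
diagonal subgroup of $\bar G$, so that $\bar G/\Delta=H$. An embedding of
$\F_a^\times$ in $\C^\times$ realizes $\bar G$ as a group of monomial matrices
in $GL_m(\C)$.
\end{defn}

We note two consequences.

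\smallskip
(C) If $\Delta\ne1$, then $G\simeq M\rtimes\bar G$. Indeed, by transitivity
$\Delta$ acts non-trivially on every coordinate of $U$, and (A) applies.

\smallskip
(D) If $\bar G$ is an R-group and $U$ is a semisimple $\bar G$-module, then $G$
is an R-group. Indeed, $U$ is induced from a one-dimensional module, so
$UG=U\rtimes\bar G$ is an R-group by Theorem~\ref{t2.3}. Writing $U=M\oplus M'$,
we have $UG=M'\rtimes G$, and Theorem~\ref{t2.1}(1) applies.

\begin{theorem}\label{t4.2}
If $\Omega(n)\le2$, then every solvable transitive subgroup $G$ of $S_n$ is an
R-group.
\end{theorem}

\begin{proof}
If $n$ is prime, then $G\subset AGL_1(n)$ has cyclic Sylow subgroups, and
Theorem~\ref{t2.4} applies. So let $\Omega(n)=2$.

\Case{1} $G$ is imprimitive. Use the notation of Definition~\ref{d4.1}. As $m$
is prime, $H$ has cyclic Sylow subgroups. By Theorem~\ref{t2.4}, $\bar G$ is an
R-group, and so is $G$ when $\Delta=1$. When $\Delta\ne1$, we have
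$G\simeq M\rtimes\bar G$ by (C). A Sylow $a$-subgroup of $\bar G$ embeds in $H$,
so it is cyclic. Apply Theorem~\ref{t2.3} to the $\bar G$-module $M$.

\Case{2} $G$ is primitive. Then $G=\F_p^2\rtimes H$, where $H$ is a solvable
irreducible subgroup of $GL_2(\F_p)$. By the Fong--Swan theorem, the Brauer
character of $\F_p^2$ lifts to a complex representation of degree $2$. Its
kernel is a normal $p$-subgroup of $H$, hence trivial. Since $\C(x_1,x_2)^H$ is
rational by Castelnuovo's theorem, $H$ is an R-group. The Sylow $p$-subgroups of
$GL_2(\F_p)$ are cyclic, so Theorem~\ref{t2.3} applies.
\end{proof}

To treat degrees with many prime factors, we need the following result. The
prime $p$ in it may well divide $|H|$.

\begin{theorem}\label{t4.3}
Let $H$ be a solvable group and $H_1$ a subgroup of squarefree index $m$. Let
$p$ be a prime not dividing $m$, and let $\chi:H_1\to\overline{\F}_p^\times$ be
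a character of order prime to $m$. Then $V=\Ind_{H_1}^H\chi$ is semisimple.
\end{theorem}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. We will apply Clifford's
theorem in the following form. Let $\theta$ be a one-dimensional character of a
normal subgroup of $H$ of order prime to $p$, and let $I$ be its stabilizer in
$H$. If $V'$ is a semisimple $I$-module on which the normal subgroup acts by
$\theta$, then $\Ind_I^HV'$ is semisimple.

We may assume that $H$ acts faithfully on $V$. It permutes the $m$ coordinate
lines of $V$ transitively. Let $N$ be the kernel of this permutation action. It
is diagonal, so its order is prime to $p$.

\Case{1} $N$ does not act by scalars. Then the stabilizer $I$ of
$\theta=\chi|_N$ is a proper subgroup containing $H_1$. By induction
$\Ind_{H_1}^I\chi$ is semisimple, and $N$ acts on it by $\theta$. Apply
Clifford's theorem.

\Case{2} $N$ acts by scalars. Then $N$ is central, and its order divides the
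order of $\chi$. A minimal normal subgroup of $H/N$ is an elementary abelian
$b$-group for some prime $b$. Its orbits on the lines have a common length
greater than $1$ which divides $m$, so this length is $b$. In particular
$b\ne p$ and $b\nmid|N|$. The preimage of this subgroup is therefore
$N\times A$, where $A$ is an elementary abelian normal $b$-subgroup of $H$.

Put $A_1=A\cap H_1$ and $H_2=AH_1$. Then $[A:A_1]=b$ and $[H:H_2]=m/b$, and
$\chi$ is trivial on $A_1$. As an $A$-module, $\Ind_{H_1}^{H_2}\chi$ is the
regular representation of $A/A_1$.

Let $\theta$ be a character of $A/A_1$, and let $I$ be its stabilizer in $H$. If
$e$ spans the line on which $H_1$ acts by $\chi$, then the $\theta$-eigenline in
$\Ind_{H_1}^{H_2}\chi$ is spanned by $\sum_{s\in A/A_1}\theta(s)^{-1}se$. The
group $I\cap H_2=A(I\cap H_1)$ acts on this line by the character
\[
\psi(sh)=\theta(s)\chi(h)\qquad(s\in A,\ h\in I\cap H_1),
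\]
whose order is prime to $m/b$. Thus $V$ is the direct sum of the modules
$\Ind_{I\cap H_2}^H\psi$, one for each $H_2$-orbit of characters $\theta$. By
Clifford's theorem and the induction hypothesis, it suffices to show that
$[I:I\cap H_2]$ divides $m/b$.

This is clear for $\theta=1$, where $I=H$. If $\theta\ne1$, its kernel is $A_1$.
Let $J$ be the normalizer of $A_1$ in $H$; it contains $H_2$. Then $I$ is the
kernel of the action of $J$ on $A/A_1$, so it is normal in $J$. Hence $IH_2$ is
a subgroup, and $[I:I\cap H_2]=[IH_2:H_2]$ divides $[H:H_2]=m/b$.
\end{proof}

\begin{theorem}\label{t4.4}
Let $G$ be a finite group of monomial matrices in $GL_m(\C)$, with diagonal
subgroup $\Delta$ and permutation group $H=G/\Delta\subset S_m$. Assume that $H$
is an R-group, and that the permutation module $\F_p^m$ is semisimple for every
prime $p$ dividing $|\Delta|$. Then $G$ is an R-group.
\end{theorem}

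\begin{proof}
We use induction on $|\Delta|$. If $\Delta=1$, then $G\simeq H$. Otherwise let
$p$ divide $|\Delta|$, and let $T\simeq\F_p^m$ be the group of all diagonal
matrices whose $p$-th power is $1$. By semisimplicity, $T=(T\cap G)\times T'$
with $T'$ normalized by $G$. So $TG=T'\rtimes G$. We have
\[
\C(x_1,\ldots,x_m)^{TG}=\C(x_1^p,\ldots,x_m^p)^{TG/T}.
\]
The group $TG/T$ acts faithfully on the $x_i^p$ by monomial matrices. Its
permutation group is $H$, and its diagonal subgroup is isomorphic to
$\Delta/(\Delta\cap T)$. By induction the displayed field is retract rational.
Thus $TG$ is an R-group, and so is $G$ by Theorem~\ref{t2.1}(1).
\end{proof}

\begin{theorem}\label{t4.5}
If $\gcd\{n,\varphi(n)\}=1$, then every solvable transitive subgroup $G$ of
$S_n$ is an R-group.
\end{theorem}

\begin{proof}
We use induction on $n$, and assume that $n>1$. As $n$ is squarefree, a minimal
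block has prime size $a$. Use the notation of Definition~\ref{d4.1}. We have
$\gcd\{m,\varphi(m)\}=1$, so $H$ is an R-group by induction. Moreover $m$ is
prime to $a(a-1)$.

Every prime $p$ dividing $|\Delta|$ divides $a-1$. So $\F_p^m$ is semisimple by
Theorem~\ref{t4.3} with $\chi=1$, and $\bar G$ is an R-group by
Theorem~\ref{t4.4}. The $\bar G$-module $U$ is induced from a character, of
order dividing $a-1$, of a subgroup of index $m$. It is semisimple by
Theorem~\ref{t4.3} with $p=a$. Now apply (D).
\end{proof}

\section{Solvable transitive subgroups of $S_8$ and $S_{12}$}

For rationality results in degree $8$, see \cite{WZ}. We treat this degree along
with degree $12$, since it costs little more.

\begin{theorem}\label{t5.1}
Every solvable transitive subgroup $G$ of $S_8$ or $S_{12}$ is an R-group.
\end{theorem}

\begin{proof}
Let $n$ be the degree. A minimal block has size $2$, $3$, $4$ or $8$.

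\Case{1} $n=8$, and a minimal block has size $8$ or $2$. In the first situation
$G=\F_2^3\rtimes H$ with $H=C_7$ or $C_7\rtimes C_3$, and Theorem~\ref{t2.4}
applies. In the second, $G\subset\{\pm1\}\wr S_4$ is a monomial subgroup of
$GL_4(\C)$, and Theorem~\ref{t2.5} applies.

\Case{2} A minimal block has size $4$. Write $n=4m$ with $m=2$ or $3$. Then
\[
G\subset S_4\wr S_m=U\rtimes(S_3\wr S_m),\qquad
U=U_1\oplus\cdots\oplus U_m,\quad U_i=\F_2^2.
\]
Put $M=G\cap U$ and $\bar G=G/M\subset S_3\wr S_m$. The stabilizer of a block
induces $A_4$ or $S_4$ on it. So $\bar G$ acts faithfully and transitively on
the $3m$ non-zero vectors of the $U_i$, and it is an R-group by
Theorem~\ref{t4.2}. As $U$ is induced from $U_1$, the group $UG=U\rtimes\bar G$
is an R-group by Theorem~\ref{t2.3}.

The kernel of $\bar G\to S_m$ has index at most $2$ in the stabilizer of a
block. Hence the normal subgroup $O=\bar G\cap C_3^m$ acts non-trivially on each
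$U_i$.

\Case{2.1} $m=2$. By (A), $G\simeq M\rtimes\bar G$. Since $M$ is $O$-stable, its
dimension is $0$, $2$ or $4$. In the last case $G=UG$. Otherwise $\bar G$ acts
on $M$ through a subgroup of $S_3$, and Theorem~\ref{t2.3} applies.

\Case{2.2} $m=3$. As in (D), it suffices to show that $U$ is semisimple. By
transitivity, the $O$-modules $U_i$ are either pairwise non-isomorphic or all
isomorphic. In the first situation, use (B).

In the second, $O\simeq C_3$ acts faithfully on each $U_i$. An element of
$\bar G\cap S_3^3$ normalizes $O$, so its three components have the same sign.
Thus $\bar G/O$ is a central extension of $C_3$ or $S_3$ by a group of order at
most $2$. It follows that $\bar G$ has a normal subgroup $S$ of order $9$, and
$U\simeq\Ind_O^SU_1$ over $S$. Over $\overline{\F}_2$ this is the sum of the six
characters of $S$ which are non-trivial on $O$. Use (B) again.

\Case{3} $n=12$, and a minimal block has size $3$. In the notation of
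Definition~\ref{d4.1}, $\bar G$ is a monomial subgroup of $GL_4(\C)$, hence an
R-group. Its Sylow $3$-subgroups are cyclic. If $\Delta\ne1$, use (C) and
Theorem~\ref{t2.3}.

If $\Delta=1$, then $\bar G$ is a transitive subgroup of $S_4$. Either it is a
$2$-group, or it contains the normal Klein four-group, over which $U$ is the
regular representation. So $U$ is semisimple, by Maschke's theorem or by (B).
Now apply (D).

\Case{4} $n=12$, and a minimal block has size $2$. Then $G\subset C_2\wr H$,
where the group $H$ induced on the blocks is solvable and transitive of degree
$6$. So $H$ has blocks of size $2$ or of size $3$.

\Case{4.1} $H$ has blocks of size $2$. Then $G\subset D_4\wr S_3$. Let the
$i$-th copy of $D_4$ act on variables $x_i,y_i$ by signed permutations, and let
$Z\simeq\F_2^3$ be the center of $D_4^3$. This module is semisimple over $C_3$
and over $S_3$, so $ZG=Z'\rtimes G$ for some $Z'\subset Z$. By
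Theorem~\ref{t2.1}(1), we may assume that $Z\subset G$.

The fixed field of $Z$ is generated by $z_i=x_i/y_i$ and $t_i=x_iy_i$, where
$1\le i\le3$. The group $G/Z$ acts linearly on the $t_i$. It acts faithfully on
$\C(z_1,z_2,z_3)$, sending each $z_i$ to some $\pm z_j^{\pm1}$. By the no-name
lemma and Theorem~\ref{t2.5}, the fixed field of $G$ is rational.

\Case{4.2} $H$ has blocks of size $3$. Then $H\subset S_3\wr C_2$, and
$O=H\cap C_3^2$ is a normal Sylow subgroup with two orbits of length $3$. Write
$\F_2^6=U'\oplus U''$, where $U'$ consists of the vectors which are constant on
each orbit, and $U''$ of those with sum zero on each orbit. Accordingly
$G\cap\F_2^6=M'\oplus M''$. Put $G_1=G/M''$.

Since $O$ centralizes $M'$, it lifts to a normal Sylow subgroup of $G_1$. Thus
$G_1\simeq O\rtimes P$ with $P$ a $2$-group. Consider the homomorphism
$C_2\wr S_3\to C_2^2$ given by the sum of the coordinates and the sign of the
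permutation. It induces a map $G_1\to C_2^2\wr C_2$ with kernel $O$. So $P$ has
an abelian subgroup of index at most $2$. By Theorems~\ref{t2.4} and~\ref{t2.3},
$P$ and $G_1$ are R-groups.

By (A), $G\simeq M''\rtimes G_1$. The module $M''$ has dimension $0$ or $2$, or
else it equals $U''$, which is induced from a module of dimension $2$. In each
case Theorem~\ref{t2.3} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.3}]
Theorems~\ref{t4.2} and~\ref{t4.5} show that (iii) implies (i), and
Theorem~\ref{t2.6} shows that (i) implies (ii). If $\Omega(n)\ne3$ and (iii)
fails, then $\Omega(n)\ge4$ and $\gcd\{n,\varphi(n)\}>1$. So (ii) fails by
Theorem~\ref{t3.7}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.4}]
The only integers $n\le15$ with $\Omega(n)>2$ are $8$ and $12$. So the first
assertion follows from Theorems~\ref{t4.2} and~\ref{t5.1}. The second follows
from Theorems~\ref{t3.5} and~\ref{t2.6}.
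\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.5}]
By Theorem~\ref{t1.3}, condition (i) is equivalent to $\gcd\{n,\varphi(n)\}=1$
whenever $\Omega(n)\ge4$. By Landau's theorem, there are
$O(x(\log\log x)^2/\log x)$ integers $n\le x$ with $\Omega(n)\le3$. By a theorem
of Erd\H{o}s \cite{Er}, the number of $n\le x$ with $\gcd\{n,\varphi(n)\}=1$ is
asymptotic to $e^{-\gamma}x/\log\log\log x$. The first count is negligible
compared with the second.
\end{proof}

\begin{remark}
For prime powers the answer is complete: condition (i) holds for $n=p^m$ if and
only if $m\le2$ or $n=8$.

Among the integers with $\Omega(n)=3$ and $\gcd\{n,\varphi(n)\}>1$, both answers
occur. Condition (i) holds for $8$ and $12$. By Theorems~\ref{t3.3}
and~\ref{t3.6}, it fails for $20$, and for $10p$, $5p^2$ and $p^3$ with $p$ any
odd prime. We have not decided the other integers of this kind, the smallest of
which is $18$.
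\end{remark}

\begin{thebibliography}{FKWZ}

\bibitem[AHK]{AHK}
H. Ahmad, M. Hajja and M. Kang, \textit{Rationality of some projective linear
actions}, J. Algebra 228 (2000), 643--658.

\bibitem[Ba]{Ba}
J. Barge, \textit{Cohomologie des groupes et corps d'invariants
multiplicatifs}, Math. Ann. 283 (1989), 519--528.

\bibitem[Bo]{Bo}
F. A. Bogomolov, \textit{The Brauer group of quotient spaces by linear group
actions}, Math. USSR Izv. 30 (1988), 455--485.

\bibitem[CTS]{CTS}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \textit{La R-\'equivalence sur les
tores}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 175--229.

\bibitem[EM]{EM}
S. Endo and T. Miyata, \textit{On a classification of the function fields of
algebraic tori}, Nagoya Math. J. 56 (1975), 85--104.

\bibitem[Er]{Er}
P. Erd\H{o}s, \textit{Some asymptotic formulas in number theory}, J. Indian
Math. Soc. 12 (1948), 75--78.

\bibitem[FKWZ]{FKWZ}
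H. Fu, M. Kang, B. Wang and J. Zhou, \textit{Noether's problem for some
subgroups of $S_{14}$: the modular case}, arXiv:1805.05678.

\bibitem[HK]{HK}
M. Hajja and M. Kang, \textit{Some actions of symmetric groups}, J. Algebra 177
(1995), 511--535.

\bibitem[HKK]{HKK}
A. Hoshi, M. Kang and B. E. Kunyavskii, \textit{Noether's problem and unramified
Brauer groups}, Asian J. Math. 17 (2013), 689--714.

\bibitem[HKY]{HKY}
A. Hoshi, H. Kitayama and A. Yamasaki, \textit{Rationality problem of
three-dimensional monomial group actions}, J. Algebra 341 (2011), 45--108.

\bibitem[Hu]{Hu}
B. Huppert, Endliche Gruppen I, Springer-Verlag, Berlin, 1967.

\bibitem[JLY]{JLY}
C. U. Jensen, A. Ledet and N. Yui, Generic polynomials, MSRI Publ. vol. 45,
Cambridge Univ. Press, Cambridge, 2002.

\bibitem[Ka]{Ka}
M. Kang, \textit{Retract rationality and Noether's problem}, Int. Math. Res.
Not. (2012), 2760--2788.

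\bibitem[KW]{KW}
M. Kang and B. Wang, \textit{Rational invariants for subgroups of $S_5$ and
$S_7$}, J. Algebra 413 (2014), 345--363.

\bibitem[KWZ]{KWZ}
M. Kang, B. Wang and J. Zhou, \textit{Invariants of wreath products and
subgroups of $S_6$}, Kyoto J. Math. 55 (2015), 257--279.

\bibitem[Pr]{Pr}
Y. G. Prokhorov, \textit{Fields of invariants of finite linear groups}, in
``Cohomological and geometric approaches to rationality problems'', Progr. Math.
vol. 282, Birkh\"auser, Boston, 2010, pp.~245--273.

\bibitem[Sa1]{Sa1}
D. J. Saltman, \textit{Generic Galois extensions and problems in field theory},
Adv. Math. 43 (1982), 250--283.

\bibitem[Sa2]{Sa2}
D. J. Saltman, \textit{Retract rational fields and cyclic Galois extensions},
Israel J. Math. 47 (1984), 165--215.

\bibitem[Sa3]{Sa3}
D. J. Saltman, \textit{Noether's problem over an algebraically closed field},
Invent. Math. 77 (1984), 71--84.

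\bibitem[Sa4]{Sa4}
D. J. Saltman, \textit{Multiplicative field invariants}, J. Algebra 106 (1987),
221--238.

\bibitem[STZ]{STZ}
F. Scavia, Y. Tschinkel and Z. Zhang, \textit{Noether's problem for alternating
groups}, arXiv:2612.15264.

\bibitem[WZ]{WZ}
B. Wang and J. Zhou, \textit{Rationality problem for transitive subgroups of
$S_8$}, arXiv:1402.1675.

\end{thebibliography}
\end{document}
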